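# A short proof of the existence of steady shear-thickening flows with arbitrary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dias and Santos proved that the steady power-law Navier–Stokes system with exponent $p\ge2$ has a solution of arbitrary flux and linearly growing energy in a domain with outlets of bounded cross-section. We give a short proof, including the Newtonian case $p=2$. It uses no pressure, regularity theory, added viscosity or differential inequality. The energy bound comes from testing the equation once, at the place where the energy most exceeds a linear function. In dimension three the original proof tacitly assumes that certain constants are uniform along the outlets. We state this assumption and show in an appendix that the theorem is false without it. In dimension two we need no such assumption.

## 1. The theorem and its history

### Setting

Let $n\in\{2,3\}$, $p\ge2$ and $p'=p/(p-1)$. As in [3], $\Omega\subset\mathbb R^n$ is a connected open set with smooth boundary, made of a bounded part and two disjoint outlets. In its own Cartesian coordinates $(x_1,x')$, each outlet is
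$$O_i=\{x_1>0,\ x'\in\Sigma_i(x_1)\},\qquad \{|x'|<l_1/2\}\subset\Sigma_i(x_1)\subset\{|x'|<l_2\},$$
where the cross-sections $\Sigma_i(x_1)$ are smooth simply connected domains. After moving the origins along the axes, we may assume that $O_i$ is attached to the rest of $\Omega$ only at $x_1=0$. Fluxes through cross-sections are measured in the direction from $O_1$ to $O_2$.

Let $\Omega_t$ be $\Omega$ with the parts $x_1\ge t$ of both outlets removed. A *slab* is a set $O_i\cap\{k<x_1<k+1\}$, where $k\ge1$ is an integer. Up to a null set, $\omega_k=\Omega_{k+1}\setminus\Omega_k$ consists of two slabs. Put
$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega),\qquad Dv=\tfrac12(\nabla v+\nabla v^T),$$
$$S(X)=|X|^{p-2}X,\qquad F(v)=S(Dv)-v\otimes v.$$

A *weak solution* of
$$-\operatorname{div}S(Dv)+v\cdot\nabla v+\nabla\mathcal P=0,\qquad \operatorname{div}v=0$$
in an open set $G$ is a solenoidal field $v\in W^{1,p}_{\rm loc}(G)$ such that
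$$\int F(v):\nabla\varphi=0\qquad\text{for all solenoidal }\varphi\in C_c^\infty(G).$$
Since $W^{1,p}_{\rm loc}\subset L^4_{\rm loc}$ and $p'\le2$, we have $F(v)\in L^{p'}_{\rm loc}$. By mollification, every solenoidal $\varphi\in W^{1,p}$ with compact support in $G$ is therefore an admissible test field.

In dimension three we use two uniformity conditions on the domain.

**(U1)** There is $M$ with the following property. If $\sigma$ is a slab and $f\in L^p(\sigma)$ has integral zero and vanishes outside the middle third of $\sigma$, then $f=\operatorname{div}z$ for some $z\in W_0^{1,p}(\sigma)$ with $\|\nabla z\|_p\le M\|f\|_p$.

**(U2)** There is $M$ such that $\int_{\{d<r\}}|w|^2\le Mr^2\int_\Omega|\nabla w|^2$ for all small $r>0$ and all $w\in W^{1,2}_0(\Omega)$.

> **Theorem.** Let $p\ge2$ and $\alpha\in\mathbb R$. If $n=3$, assume (U1); if $n=3$ and $p=2$, assume also (U2). Then there is a weak solution $v\in W^{1,p}_{\rm loc}(\overline\Omega)$ that vanishes on $\partial\Omega$, has flux $\alpha$, and satisfies
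> $$\int_{\Omega_t}|\nabla v|^p\le C(1+t)\qquad(t>0).\tag{1}$$

This is Theorem 2.2 of Dias and Santos [3], with its tacit hypotheses written out. The growth condition in [3] concerns large $t$, and (1) is the form in which it is proved there.

The two conditions exclude no case established in [3].

- Condition (U1) is used in [3], in a stronger form, to estimate the pressure term $I_5$. Lemma 3.4 of that paper is applied on every slab with a single constant.
- We use (U2) only to construct the Leray–Hopf flux carrier for $p=2$, which [3] quotes from [6]. If that carrier is granted, as it is in [3], then (U2) is not needed.

Both conditions hold if $\partial\Omega$ is uniformly Lipschitz (Appendix A). Some such condition is necessary: read with no uniformity at all, the three-dimensional statement is false for every $p\ge2$ (Appendix B). The proof of the Theorem uses neither appendix.

### Previous proofs

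For small flux and straight outlets, existence is due to Amick [1] for $p=2$ and to Marušić-Paloka [7] for $p>2$. Ladyzhenskaya and Solonnikov [6] treated arbitrary flux for $p=2$. They solve the problem in truncated domains, derive a Saint-Venant differential inequality for an averaged energy, and apply a comparison lemma.

Dias and Santos [3] extended this scheme to $p>2$; see also the survey [9]. To justify integrals over cross-sections, they add a linear viscosity and invoke second-order regularity up to the boundary. They estimate the pressure twice and use Minty's method twice.

Yang and Yin [11] avoid the added viscosity and treat more general viscosities and outlets. Their proof keeps the pressure estimates and the comparison lemma, and passes to the limit by interior regularity estimates. The recent Newtonian work [5] also obtains its local bounds by the technique of [6]. For the Stokes system, Passerini and Thäter [8] work under boundary assumptions that make the constants uniform along the outlets.

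### What is new

1. We apply the ordinary coercivity inequality to a solenoidal cut-off of the solution. The error lies in two slabs, and Hölder's inequality bounds it. No local energy identity is needed.
2. We maximize $E_k-Ak$, where $E_k$ is the energy in $\Omega_k$. This replaces the averaged energy, the differential inequality and the comparison lemma.
3. One short lemma handles both passages to the limit, and one construction gives the flux carrier for all $p\ge2$.
4. The planar theorem is proved without uniformity assumptions, and the spatial theorem is shown to need one.

Several ingredients are classical. Exhaustion by bounded domains is due to Leray, and comparing the energy with its increment is the idea of [6]. Flux carriers built from Biot–Savart fields go back to Solonnikov and Pileckas [10], and our average over boundary layers is a discrete form of Hopf's logarithmic cut-off. That a bounded carrier suffices for $p>2$ was observed in [3]. Correcting a cut-off by solving a divergence equation is standard [4]. Lemma 4 is a local form of Browder's $(S_+)$ property.

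## 2. Standard tools

Fields in $W_0^{1,q}(\Omega)$ are extended by zero. Constants $c,C>0$ never depend on the indices $j,k,m$. Besides the theorems of Brouwer and Rellich, we use the following textbook facts.

**Monotonicity.** For all matrices $X,Y$, we have $(S(X)-S(Y)):(X-Y)\ge c|X-Y|^p$.

**Korn's inequality.** For $w\in W^{1,p}(\mathbb R^n)$, we have $\|\nabla w\|_p\le C\|Dw\|_p$.

**Bogovskiĭ's lemma** ([2]; [4, Lemma III.3.1]). Let $U$ be a bounded domain, star-shaped with respect to a ball of radius $r$. Every $f\in L^p(U)$ with integral zero equals $\operatorname{div}z$ for some $z\in W^{1,p}_0(U)$ with $\|\nabla z\|_p\le C\|f\|_p$. The constant depends only on $n$, $p$ and an upper bound for $\operatorname{diam}U/r$.

**Poincaré and Sobolev inequalities.** The set $\Omega$ fills at most half of any sufficiently large cube $Q$. Hence, for $w\in W_0^{1,q}(\Omega)$ and $q\in\{2,p\}$,
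$$\|w\|_{q,Q}\le C_Q\|\nabla w\|_{q,Q},\qquad \|w\|_q\le C\|\nabla w\|_q.\tag{2}$$
Here $C_Q$ depends only on $q$ and the size of $Q$, and the second inequality follows by summing over a grid. Extending by zero from a slab to the cylinder $(k,k+1)\times\{|x'|<l_2\}$ gives, for $w\in W^{1,p}_0(\Omega)$,
$$\|w\|_{p,\omega_k}+\|w\|_{4,\omega_k}\le C\|\nabla w\|_{p,\omega_k}.\tag{3}$$

We work in the separable reflexive spaces
$$V_k=\{w\in W_0^{1,p}(\Omega):\ \operatorname{div}w=0,\ \ w=0\text{ outside }\Omega_k\},$$
with norm $\|\nabla w\|_p$. Their elements have flux zero, because the flux is independent of the cross-section and vanishes far out.

## 3. Four lemmas

**Lemma 1 (flux carrier).** *There is a smooth solenoidal field $a$ on $\mathbb R^n$ that vanishes outside $\Omega$, has flux $\alpha$, is bounded together with $\nabla a$, and satisfies*
$$\big\||a|\,|w|\big\|_2\le\lambda\|\nabla w\|_2\qquad(w\in W_0^{1,2}(\Omega))\tag{4}$$
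*for some $\lambda$. If $p=2$, then $\lambda>0$ can be prescribed.*

*Proof.* Choose a simple polygonal line $\gamma\subset\Omega$ with finitely many sides, coming from infinity along the axis of $O_1$ and leaving along the axis of $O_2$. Fix a small $r_0>0$ such that $d\ge4r_0$ on $\gamma$.

If $n=2$, let $\Psi$ be the indicator of the region to the left of $\gamma$, and write $\operatorname{curl}=(\partial_2,-\partial_1)$. If $n=3$, let $\Psi$ be the Biot–Savart field
$$\Psi(x)=\frac1{4\pi}\int_\gamma\frac{dy\times(x-y)}{|x-y|^3}.$$
By Ampère's law, this field is curl-free off $\gamma$ and has circulation $1$ around $\gamma$. In both dimensions, $\Psi$ and $\nabla\Psi$ are bounded at distance at least $r_0$ from $\gamma$.

For $r\le r_0$, let $\zeta_r$ be the mollification at radius $r$ of the indicator of $\{d<2r\}$. Then $\zeta_r=1$ on $\{d\le r\}$, $\zeta_r=0$ on $\{d\ge3r\}$, and $|\nabla\zeta_r|\le C/r$. Put
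$$a_r=\alpha\operatorname{curl}(\zeta_r\Psi).$$
This field is smooth and solenoidal, vanishes outside $\{r<d<3r\}$, has bounded gradient, and satisfies $|a_r|\le C/r$. A distant cross-section meets $\gamma$ once, and $\zeta_r=1$ on its boundary. By Stokes' theorem, $a_r$ has flux $\alpha$.

If $p>2$, take $a=a_{r_0}$. Then (4) follows from (2).

If $p=2$, take $a=J^{-1}\sum_{j=1}^Ja_{r_j}$ with $r_j=3^{-j}r_0$. The summands live in disjoint layers, so (U2) gives
$$\int|a|^2|w|^2\le\frac C{J^2}\sum_{j=1}^J\frac1{r_j^2}\int_{\{d<3r_j\}}|w|^2\le\frac CJ\|\nabla w\|_2^2 .$$
Choose $J$ large.

It remains to check that (U2) always holds when $n=2$. The cross-sections are intervals, so $\Omega$ has no holes far out, and the smooth curve $\partial\Omega$ has only finitely many bounded components. Hence every circle centred at a point $y\in\partial\Omega$, of radius below a fixed constant, meets $\partial\Omega$. Poincaré's inequality on these circles gives
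$$\int_{B(y,2r)}|w|^2\le Cr^2\int_{B(y,2r)}|\nabla w|^2.\tag{5}$$
Summing over a maximal $r$-separated set of points $y\in\partial\Omega$ gives (U2). ∎

**Lemma 2 (coercivity).** *The carrier $a$ can be chosen so that*
$$\int F(a+w):\nabla w\ge c\|\nabla w\|_p^p-Ck\qquad(k\ge1,\ w\in V_k).$$

*Proof.* Put $v=a+w$. Monotonicity and Korn's inequality give a constant $c_0=c_0(n,p)>0$ with
$$\int S(Dv):\nabla w\ge c_0\|\nabla w\|_p^p+\int S(Da):\nabla w .$$
Since $v$ is solenoidal, $\int(v\cdot\nabla w)\cdot w=0$. Therefore, by (4),
$$\int v\otimes v:\nabla w=\int(v\cdot\nabla w)\cdot a\le\lambda\|\nabla w\|_2^2+\int|a|^2|\nabla w| .$$
Subtracting, we obtain
$$\int F(v):\nabla w\ge\int_{\Omega_k}\big(c_0|\nabla w|^p-\lambda|\nabla w|^2-C|\nabla w|\big).$$
If $p=2$, choose $\lambda=c_0/2$. Then for every $p\ge2$ the integrand is at least $\frac{c_0}4|\nabla w|^p-C$. Finally, $|\Omega_k|\le Ck$. ∎

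We fix this carrier from now on.

**Lemma 3 (cut-off).** *For $u\in V_m$ and $k\ge1$ there is $w\in V_m\cap V_{k+1}$ such that $w=u$ in $\Omega_k$ and $\|\nabla w\|_{p,\omega_k}\le C\|\nabla u\|_{p,\omega_k}$.*

*Proof.* If $k\ge m$, take $w=u$. Otherwise let $\chi$ equal $1$ on $\Omega_k$ and $0$ outside $\Omega_{k+1}$. In each slab $\sigma$ of $\omega_k$, let it be a fixed smooth function of $x_1-k$ that falls from $1$ to $0$ in the middle third.

On $\sigma$ put $f=\operatorname{div}(\chi u)=\chi'u_1$, and extend $f$ by zero. Since $u$ has flux zero, $f$ has integral zero over each cross-section. By (3), $\|f\|_{W^{1,p}}\le C\|\nabla u\|_{p,\omega_k}$.

There is $z\in W^{1,p}_0(\Omega)$, vanishing outside $\sigma$, with $\operatorname{div}z=f$ and $\|\nabla z\|_p\le C\|f\|_{W^{1,p}}$. For $n=3$ this follows from (U1). For $n=2$ take
$$z=\Big(0,\ \int_{-\infty}^{x_2}f(x_1,s)\,ds\Big),$$
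which vanishes outside $\sigma$ because the cross-sections are intervals. Subtract the two fields $z$, one for each slab, from $\chi u$. The result is $w$, and the estimate follows from (3). ∎

**Lemma 4 (strong convergence).** *Let $U$ be a ball, let $0\le\chi\in L^\infty(U)$, and let $v_j\rightharpoonup v$ in $W^{1,p}(U)$. Suppose there are fields $\varphi_j$ with*
$$\int_UF(v_j):\nabla\varphi_j=0,\qquad \nabla\varphi_j-\chi\nabla(v_j-v)\to0\ \text{ in }L^p(U).$$
*Then $F(v_j)\to F(v)$ in $L^{p'}(\{\chi=1\})$.*

*Proof.* The sequence $F(v_j)$ is bounded in $L^{p'}$, so the hypotheses give
$$\int\chi F(v_j):\nabla(v_j-v)\to0.$$
By Rellich's theorem $v_j\to v$ in $L^4$, so $v_j\otimes v_j\to v\otimes v$ in $L^{p'}$. Weak convergence of the gradients then gives
$$\int\chi\,\big(S(Dv)-v_j\otimes v_j\big):\nabla(v_j-v)\to0.$$
Subtracting and using monotonicity, we get $\int\chi|Dv_j-Dv|^p\to0$. The claim follows because $S:L^p\to L^{p'}$ is continuous. ∎

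## 4. Proof of the Theorem

**Step 1: truncated solutions.** For each $m\ge1$ there is $u_m\in V_m$ with
$$\int F(a+u_m):\nabla\varphi=0\qquad(\varphi\in V_m).\tag{6}$$

To see this, take finite-dimensional spaces $H_1\subset H_2\subset\cdots$ with dense union in $V_m$. By Lemma 2, $\int F(a+w):\nabla w>0$ on a large sphere in $H_j$. Brouwer's theorem gives $w_j\in H_j$ with $\int F(a+w_j):\nabla\varphi=0$ for all $\varphi\in H_j$. By Lemma 2 again, the $w_j$ are bounded, so a subsequence converges weakly to some $u_m\in V_m$.

Choose $y_j\in H_j$ with $y_j\to u_m$ strongly. Apply Lemma 4 on a ball containing $\Omega_m$, with $\chi=1$, $v_j=a+w_j$ and $\varphi_j=w_j-y_j$. It gives $F(a+w_j)\to F(a+u_m)$ in $L^{p'}$, and (6) follows.

**Step 2: the uniform bound.** Fix $m$ and write
$$u=u_m,\qquad E_k=\int_{\Omega_k}|\nabla u|^p,\qquad e_k=E_{k+1}-E_k.$$
Let $w$ be the cut-off of $u$ given by Lemma 3. It is admissible in (6), equals $u$ in $\Omega_k$, and vanishes outside $\Omega_{k+1}$. Therefore
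$$\int F(a+w):\nabla w=\int_{\omega_k}\big(F(a+w)-F(a+u)\big):\nabla w .$$
By Lemma 2, the left side is at least $cE_k-C(k+1)$. By Hölder's inequality, Lemma 3 and (3), the right side is at most $C(1+s^{p-1}+s^2)s$, where $s=e_k^{1/p}$. Since $p\ge2$, there is a constant $A>0$, independent of $k$ and $m$, such that
$$E_k-Ak\le A(1+e_k)^{3/2}\qquad(k\ge1).\tag{7}$$

The sequence $E_k$ is constant for $k\ge m$, so $E_k-Ak$ attains its maximum at some $k_*\ge1$. Comparing $k_*$ with $k_*+1$ gives $e_{k_*}\le A$. Inequality (7) at $k_*$ now bounds the maximum:
$$\int_{\Omega_k}|\nabla u_m|^p\le Ak+A(1+A)^{3/2}\qquad\text{for all }k,m\ge1.\tag{8}$$

**Step 3: the limit.** By (8) and (2), a subsequence of $v_m=a+u_m$ converges weakly in $W^{1,p}$ on every cube to a field $v$. This field is solenoidal, vanishes on $\partial\Omega$ and has flux $\alpha$, since these conditions pass to weak limits. Lower semicontinuity, (8) and the boundedness of $\nabla a$ give (1).

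Let $U\Subset\Omega$ be a ball and let $0\le\chi\in C_c^\infty(U)$. The function
$$f_m=\operatorname{div}\big(\chi(v_m-v)\big)=\nabla\chi\cdot(v_m-v)$$
has integral zero and tends to $0$ in $L^p$ by Rellich's theorem. Bogovskiĭ's lemma gives $z_m\to0$ in $W_0^{1,p}(U)$ with $\operatorname{div}z_m=f_m$. For large $m$, the field $\varphi_m=\chi(v_m-v)-z_m$ is admissible in (6), so Lemma 4 applies.

As $U$ and $\chi$ are arbitrary, $F(v_m)\to F(v)$ in $L^{p'}_{\rm loc}(\Omega)$. Letting $m\to\infty$ in (6) shows that $v$ is a weak solution. ∎

As in [3], a pressure can be recovered afterwards by de Rham's lemma.

## Appendix A. Uniformly Lipschitz domains satisfy (U1) and (U2)

Suppose that, in a ball of fixed radius about each boundary point, $\Omega$ is in suitable coordinates the region above a graph with a fixed Lipschitz constant.

The complement of $\Omega$ then fills a fixed fraction of every small ball centred on $\partial\Omega$. This gives (5), and hence (U2).

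For (U1), note that there is $r>0$ such that every $y\in\Omega$ has these two properties:

- $|\Omega\cap B(y,r)|\ge c$.
- $\Omega\cap B(y,2r)$ lies in a domain $U_y\subset\Omega\cap B(y,1/3)$ that is star-shaped with respect to a ball of radius $r$.

For $U_y$ one takes either a ball or the part of a thin coordinate cylinder above the graph.

Cover the middle third of a slab $\sigma$ by a bounded number of balls $B(y_i,r)$ centred in it. Then $U_{y_i}\subset\sigma$. The middle third is connected, so we can order the balls so that each one after the first meets an earlier one inside $\Omega$. The corresponding sets $U_{y_i}$ overlap in measure at least $c$.

Split $f$ into pieces supported in the balls. Working backwards through the list, transfer the integral of each piece to its earlier neighbour, using a multiple of the indicator of their overlap. This gives $f=\sum f_i$, where $f_i$ vanishes outside $U_{y_i}$, has integral zero, and satisfies $\|f_i\|_p\le C\|f\|_p$. Apply Bogovskiĭ's lemma to each $f_i$ and add the results.

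## Appendix B. Uniformity cannot be omitted in dimension three

**Proposition.** *For every $p\ge2$ there is a domain $\Omega\subset\mathbb R^3$, as in the first paragraph of Section 1, in which no weak solution with zero boundary values and flux $1$ satisfies (1).*

The idea is that a long side channel with a narrow entrance forces a large dissipation near that entrance.

*Proof.* Let $\Sigma$ be the unit disc in the $(x_2,x_3)$-plane, let $\Sigma_\pm=\Sigma\cap\{\pm x_2>0\}$, and let $Z=\mathbb R\times\Sigma$. For $0<\eta<1/2$ and large $L$, put
$$K=\big([0,L]\times\{0\}\big)\cup\big(\{0\}\times[0,1-\eta]\big),\qquad G=Z\setminus(K\times\mathbb R).$$
Thus a wall divides the pipe into two half-pipes $(0,L)\times\Sigma_\pm$, and the entrance to the plus half-pipe has area at most $2\eta$. Write $G(s,t)=G\cap\{s<x_1<t\}$.

Call a weak solution in $G(-2,2L)$ *$N$-tame* if it vanishes on $\partial G$, has flux $1$, and satisfies
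$$\int_{G(-2,2)}|\nabla v|^p\le N,\qquad\int_{G(-2,2L)}|\nabla v|^p\le NL.$$

**Step 1. For each $N$ there are $\eta$ and $L$ with no $N$-tame solution.**

Suppose otherwise. Fix a small $\eta$, take an $N$-tame solution $v$ for each large $L$, and let $L\to\infty$. In this step $c$ and $C$ depend only on $N$ and $p$, while $O(\cdot)$ and $o(\cdot)$ may also depend on $\eta$.

Let $q_\pm$ be the fluxes of $v$ through the half-pipes. The trace inequality at $x_1=0$ gives $|q_+|\le C\eta^{1/2}$. Hence $q_-=1-q_+\in[\frac12,\frac32]$ when $\eta$ is small.

By the pigeonhole principle there are integers $s\in[L-\sqrt L,L-1]$ and $t\in[L+1,L+\sqrt L]$ such that
$$\|\nabla v\|_{p,G(k,k+1)}=O(L^{1/(2p)})\qquad\text{for }k=-2,\,1,\,s,\,t.\tag{9}$$
Write
$$\langle\varphi\rangle_U=\int_U\big(S(Dv):D\varphi+(v\cdot\nabla v)\cdot\varphi\big).$$
If $\varphi$ vanishes on $\partial G$ and obeys the bounds (9), these four pieces contribute $O(L^{1/2}+L^{3/(2p)})=o(L)$ to $\langle\varphi\rangle$.

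Fix $b_\pm=\beta_\pm(x')e_1$, where $\beta_\pm\in C_c^\infty(\Sigma_\pm)$ has integral $1$. Put
$$T_\pm=(2,s)\times\Sigma_\pm,\qquad P_\pm=\frac1L\langle b_\pm\rangle_{T_\pm},\qquad\mathcal E_\pm=\frac1L\int_{T_\pm}|Dv|^p\le N.$$

Let $y$ be a solenoidal field in one half-pipe that vanishes on its lateral boundary, has flux $q=O(1)$, and obeys (9) for $k=1,s$. Cut off $y-qb_\pm$ over $(1,2)$ and $(s,s+1)$ as in Lemma 3, using Bogovskiĭ's lemma. The result is an admissible test field, because smooth compactly supported solenoidal fields are dense among the solenoidal $W_0^{1,p}$ fields of a bounded convex domain. Testing gives
$$L^{-1}\langle y\rangle_{T_\pm}=qP_\pm+o(1).\tag{10}$$

Take $y=v$. The convective part of $\langle v\rangle_{T_\pm}$ is the difference of the integrals of $\frac12|v|^2v_1$ over the two ends. It is $o(L)$ by (9) and the trace inequality. Thus
$$\mathcal E_\pm=q_\pm P_\pm+o(1).$$
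On each unit length of a half-pipe, $v$ vanishes on the lateral boundary, so the Korn–Poincaré inequality $\|v\|_{W^{1,p}}\le C\|Dv\|_p$ holds there. With Hölder's inequality, this gives
$$|P_\pm|\le C\big(\mathcal E_\pm^{1/p'}+\mathcal E_\pm^{2/p}\big)\le C\mathcal E_\pm^{1/p}\le C,\qquad\mathcal E_-\ge c|q_-|^p\ge c.$$
It follows that $\mathcal E_+\le C\eta^{1/2}+o(1)$, and then
$$|P_+|\le C\eta^{1/(2p)}+o(1),\qquad P_-\ge c+o(1).\tag{11}$$

We now show that $P_+$ and $P_-$ are nearly equal. The domain $G$ satisfies (5), and hence (U2), uniformly in $L$. Indeed, every small ball centred on $\partial G$ contains a flat half-disc of the same radius that is disjoint from $G$.

Apply the layer construction of Lemma 1 in $G$, with $\alpha=1$ and $\lambda=\eta$. For $\gamma$ take the boundary of the rectangle
$$[-\tfrac12,L+\tfrac12]\times[-\tfrac12,1-\tfrac\eta2]\times\{0\},$$
oriented forwards in the plus half-pipe. We obtain a solenoidal field $g$ that vanishes near $\partial G$, has flux $\pm1$ in the half-pipes and flux $0$ in the full pipe, and satisfies (4) with $\lambda=\eta$. Moreover $|g|+|\nabla g|=O(1)$.

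Cutting off $g$ over $(-2,-1)$ and $(t,t+1)$ and testing gives $\langle g\rangle_{G(-1,t)}=o(L)$. We split this integral as follows.

- The region $G(-1,2)$ contributes $O(1)$.
- By (10), $T_+\cup T_-$ contributes $L(P_+-P_-)+o(L)$.
- The viscous term on $G(s,t)$ is $O(L^{1/p'}L^{1/(2p)})=o(L)$, since $t-s\le2\sqrt L$.
- The convective term on $G(s,t)$ is at most $C\eta L$ in absolute value. To see this, apply (4) to $\theta v$, where $\theta(x_1)$ is a cut-off supported in $(-2,2L)$ and equal to $1$ on $(-1,2L-1)$.

Hence $|P_+-P_-|\le C\eta+o(1)$. For small $\eta$ this contradicts (11).

**Step 2. Smoothing the walls.**

Fix $N$, and take $\eta,L$ from Step 1. For $j\ge4$ choose a smooth function $h_j:\mathbb R^2\to[1/j,1]$ that equals $1/j$ on $K$ and equals $1$ at distance at least $1/j$ from $K$. Let $G_j\subset Z$ be the image of $Z$ under the diffeomorphism
$$x\mapsto(x_1,x_2,h_j(x_1,x_2)x_3).$$
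Then $G_j$ is smooth and coincides with $Z$ outside $-1<x_1<L+1$. Its cross-sections are smooth and simply connected, and they contain the disc of radius $1/4$ centred at $(-1/2,0)$.

We claim that some $G_j$ has no $N$-tame solution. Otherwise, extend such solutions by zero and take a weak subsequential limit $v$ in $W^{1,p}((-2,2L)\times\Sigma)$. The flux, the two energy bounds and the zero trace on $\partial Z$ pass to the limit. The $j$th solution vanishes on $K\times\{|x_3|>1/j\}$, so $v$ also vanishes on the walls.

Every compact subset of $G$ lies in $G_j$ for large $j$. The argument of Step 3 in Section 4 therefore shows that $v$ is a weak solution in $G(-2,2L)$. So $v$ is $N$-tame, a contradiction.

**Step 3. Gluing.**

Put $t_1=2$. Given $t_i$, let $N_i=i(t_i+2)$, and take a smooth pipe from Step 2, with length parameter $L_i$, that has no $N_i$-tame solution. Translate its part $-2<x_1<2L_i$ by $t_i$, and substitute it for the corresponding part of $Z$. Then put $t_{i+1}=t_i+2L_i+2$ and continue.

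The resulting domain $\Omega$ has the form required in Section 1, with the axis through $(x_2,x_3)=(-1/2,0)$. Suppose a solution with zero boundary values and flux $1$ satisfied (1). Its energy in $\{0<x_1<\tau\}$ would be at most $C_0\tau$ for some $C_0$ and all $\tau\ge1$. For $i\ge C_0$ we have
$$C_0(t_i+2)\le N_i,\qquad C_0(t_i+2L_i)\le N_iL_i.$$
Its restriction to the $i$th piece would thus be $N_i$-tame, which is impossible. ∎

In particular, (U1) cannot be dropped when $p>2$. When $p=2$, the two conditions cannot both be dropped; we do not claim that each is necessary separately.
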